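# The nonlinear zero-relaxation limit under the generalized Kreiss condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yong's generalized Kreiss condition predicts which boundary condition survives in the zero-relaxation limit of a hyperbolic system. For general systems, this prediction has been justified only in the linear, constant-coefficient case. We prove it for quasilinear systems with nonlinear, possibly non-dissipative boundary conditions, in the setting of smooth solutions, a non-characteristic boundary and weak boundary layers. In one space dimension, Yong's hypotheses suffice. In higher dimensions we add two conditions on the characteristics. One holds whenever multiplicities are constant. The other excludes undamped waves travelling along the boundary, and we show that without it arbitrarily weak layers can be unstable.

## 1. Introduction

### 1.1 The problem and previous results

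Write $x=x_d$, $y=(x_1,\dots,x_{d-1})$ and $\partial'=(\partial_t,\partial_y)$. We study the limit $\varepsilon\to0$ in

$$
\partial_tU+\sum_{j=1}^dA_j(U)\partial_jU=\frac1\varepsilon Q(U)+f\quad(x>0),\qquad b(U)=g\quad(x=0).\tag{1}
$$

The functions $A_j,Q,b$ are smooth on an open subset of $\mathbb R^N$. We use coordinates $U=(u,v)\in\mathbb R^n\times\mathbb R^r$ in which

$$Q(u,0)=0,\qquad Q'(u,0)=\operatorname{diag}(0,Q_2(u)),\qquad \det Q_2\ne0 .$$

For the usual form $Q=(0,q)$ with equilibria $v=h(u)$, one replaces $v$ by $v-h(u)$. Superscripts denote blocks.

Yong justified the limit for the nonlinear Cauchy problem under his structural stability condition [Y1]. For boundary problems he introduced the generalized Kreiss condition (GKC) and derived a well-posed *reduced boundary condition* for the equilibrium system [Y2]. The question is whether solutions of (1) exist on a time interval independent of $\varepsilon$ and converge to the solution of this reduced problem.

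The best previous results that I know are of two kinds.

* **General linear systems with constant coefficients.** Zhou and Yong [ZY1, ZY2, ZY3] derived and justified the reduced condition, including for characteristic boundaries. The last of these papers completes that linear theory. For nonlinear systems, [ZY1] constructs one-dimensional layer profiles but does not prove convergence.
* **Particular nonlinear models.** Convergence is known for one-dimensional Jin–Xin systems (Wang–Xin [WX], Xin–Xu [XX]) and for the Kerr–Debye model (Carbou–Hanouzet; see the literature review in [ZY3]).

For viscous regularizations there is a general nonlinear theory, based on Kreiss symmetrizers [MZ, GMWZ2]. It does not cover (1).

### 1.2 Hypotheses

**(H1) Structural stability.** There is a smooth symmetric $S_0(U)>0$ such that each $S_j=S_0A_j$ is symmetric. At equilibria, $S_0Q'+Q'^TS_0\le-c(u)\operatorname{diag}(0,I)$ with $c(u)>0$.

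The last matrix is semidefinite with zero $(1,1)$ block, so its $(1,2)$ block vanishes. Hence $S_0$ is block diagonal at equilibria, and

$$R:=-S_0Q'=\operatorname{diag}(0,R_2),\qquad R_2+R_2^T>0 .$$

The remaining hypotheses concern the matrices $S_j$, $R$ and $B=b'$ at one equilibrium. For real $\tau,\eta$ put

$$H=\tau S_0+\sum_{j=1}^{d-1}\eta_jS_j,\qquad Z=\gamma S_0+iH .$$

Let $E^s(G)$ be the spectral subspace of a matrix $G$ for the eigenvalues with negative real part.

**(H2) Non-characteristic boundary.** The matrices $S_d$ and $S_d^{11}$ are invertible.

Let $N_+$ and $n_+$ be their numbers of positive eigenvalues. The function $b$ has $N_+$ components.

**(H3) GKC.** The matrix $B$ has rank $N_+$, and $|Bw|\ge c|w|$ on $E^s(-S_d^{-1}(Z+\kappa R))$, uniformly in $\gamma>0$, $\kappa\ge0$, $\tau$ and $\eta$.

These three hypotheses are Yong's. For the next one, fix $(\tau,\eta)\neq0$. By Rellich's theorem, $S_0^{-1}(H+\xi S_d)$ has eigenvalues $\mu_l(\xi)$ and $S_0$-orthonormal eigenvectors $e_l(\xi)$ that are analytic in $\xi\in\mathbb R$. At a point $\xi_0$ write

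$$\mu_l=c_l(\xi-\xi_0)^{\nu_l}+\cdots,\qquad c_l\ne0.$$

The family $(S_j)$ satisfies the *sign condition* if, at all such points, $c_lc_{l'}>0$ whenever $\nu_l,\nu_{l'}\ge1$ have the same parity. This is the sign condition of Ran and Rodman [RR] from indefinite linear algebra.

**(H4)** Both $(S_j)$ and $(S_j^{11})$ satisfy the sign condition.

**(H5) No undamped tangential waves.** If $(\tau,\eta)\ne0$, $\xi\in\mathbb R$, $w=(u,0)\ne0$ and $(H+\xi S_d)w=0$, then $\langle S_dw,w\rangle\ne0$.

For semilinear systems, such as discrete-velocity models, (H4) and (H5) may be replaced throughout by the following.

**(H4′)** The $A_j$ are constant, $(S_j^{11})$ satisfies the sign condition, and $\ker(H+\xi S_d)$ contains no nonzero $(u,0)$ when $(\tau,\eta)\ne0$ and $\xi\in\mathbb R$.

The scope of these conditions is as follows.

* If $d=1$, then $\mu_l=\tau+\xi a_l$ with $a_l\ne0$, so (H4) and (H5) follow from (H2).
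* (H4) holds if both systems have characteristics of constant multiplicity, since branches that meet then coincide locally.
* The Shizuta–Kawashima condition implies (H5) and the last part of (H4′). However, (H5) also allows undamped waves that cross the boundary, such as entropy and vorticity waves at an inflow or outflow boundary.

### 1.3 Results

Let $\Omega=[-1,T]\times\mathbb R^d_+$ and fix a constant equilibrium $\bar U=(\bar u,0)$. Assume that $f$ and $g-b(\bar U)$ belong to $H^\infty$.

A *limit solution* with decay rate $\theta>0$ consists of $U_0=(u_0,0)\in\bar U+H^\infty(\Omega)$, with values in the state space, and a layer $V_0(t,y,z)$ with $e^{\theta z}V_0\in H^\infty$. With $P=U_0|_{x=0}+V_0$, they must satisfy

$$
\partial_tu_0+\sum_jA_j^{11}(U_0)\partial_ju_0=f^1,\qquad
A_d(P)\partial_zP=Q(P),\qquad b(P|_{z=0})=g.\tag{2}
$$

Eliminating $V_0$ from the last two equations gives the reduced boundary condition; see (13).

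**Theorem 1.** Assume (H1), and assume (H2)–(H5) at every point of a compact set $K$ of equilibria. For each $\theta>0$ there is $\delta>0$ with the following property. Let $T>0$ be arbitrary, and let a limit solution satisfy

$$\operatorname{dist}(U_0|_{x=0},K)\le\delta,\qquad |V_0|\le\delta e^{-\theta z}.$$

Put $m=d+3$. Then, for all small $\varepsilon$, problem (1) has a solution $U^\varepsilon\in\bar U+H^m([0,T]\times\mathbb R^d_+)$ with

$$
\|U^\varepsilon-U_0-V_0(t,y,x/\varepsilon)\|_{L^\infty}\le C\varepsilon,\qquad
\sup_{0\le t\le T}\|U^\varepsilon-U_0\|_{L^2}\le C\varepsilon^{1/2}.\tag{3}
$$

It is the only solution in this class with its initial value. If $U_0=\bar U$, $V_0=0$ and $f=0$ for $t\le0$, that initial value is $\bar U$.

Only the layer has to be small, and $u_0$ may be large. The next theorem needs no given limit solution and no smallness assumption.

**Theorem 2.** Assume (H1), and assume (H2)–(H5) at $\bar U$. Let $f=0$ and $g=b(\bar U)$ for $t\le0$. Then there is $T>0$ such that a limit solution exists and, for all small $\varepsilon$, the solution of (1) with initial value $\bar U$ exists on $[0,T]$ and satisfies (3).

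Some condition like (H4) is needed even without relaxation: the Kreiss condition alone does not make a symmetric variable-coefficient problem well posed [M]. Hypothesis (H5) addresses an obstruction that the constant-coefficient theory does not see. Write $\|W\|_\gamma=\|e^{-\gamma t}W\|_{L^2}$.

**Proposition 3.** There is a system with $d=2$ and $N=3$ that satisfies (H1)–(H4) and has steady layers of arbitrarily small amplitude $\delta>0$ with the following property. If $0<\gamma<2\delta/\varepsilon$, the linearization $\mathcal L$ about the layer satisfies no estimate $\|W\|_\gamma\le C\|\mathcal LW\|_\gamma$ on $C_c^\infty(\{x>0\})$, even with $C$ depending on $\varepsilon$ and $\gamma$.

We do not treat characteristic boundaries, strong layers or initial layers.

### 1.4 Method

We start from the scheme that Cao and Yong [CY] use to construct boundary conditions for the linear Jin–Xin model. They split the boundary trace into an equilibrium part and a layer part, and solve for both by the GKC. They then estimate the error by the energy method, using the GKC only to bound its trace. That trace bound comes from subtracting the solution of a dissipative problem and taking a Laplace transform. As observed in [GMWZ1], this device is specific to constant coefficients.

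Our new step is a trace bound for variable coefficients. We apply the energy inequality to all averages of normal translates of the solution. The resulting flux inequalities force the trace into the stable subspace, where the GKC applies. No Kreiss symmetrizer is needed. The argument is by compactness, in the spirit of the defect measures of Gérard and Tartar. The passage from linear stability to the nonlinear theorem through a high-order expansion follows the usual pattern for viscous layers [MZ].

## 2. Frozen problems

A *frozen problem* is a tuple $a=(S_0,\dots,S_d,R,B)$ of real matrices with $S_j$ symmetric, $S_0>0$, $R=\operatorname{diag}(0,R_2)$ and $R_2+R_2^T>0$. It is *good* if it satisfies (H2)–(H5). We allow $r=0$, in which case (H5) is omitted. The alternative (H4′) is treated at the end of §4.

Put $\Lambda=(S_d^{11})^{-1}S_d^{12}$ and $\Delta=S_d^{22}-S_d^{21}\Lambda$. For $w=(u,v)$,

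$$\langle S_dw,w\rangle=\langle S_d^{11}(u+\Lambda v),u+\Lambda v\rangle+\langle\Delta v,v\rangle.\tag{4}$$

So there is an invertible block upper triangular $\Theta$ with

$$\Theta^TS_d\Theta=J=\operatorname{diag}(J_1,J_2),\qquad J^2=I .$$

Locally, $\Theta$ can be chosen as a smooth function of $S_d$, with $J$ fixed. This change of variables preserves the form of $R$ and (H2)–(H5). In §§2–3 we therefore take $S_d=J$.

Let $G=-J(Z+\kappa R)$ with $\gamma,\kappa\ge0$. The function $s\mapsto\langle Je^{sG}w,e^{sG}w\rangle$ is nonincreasing, so $J\ge0$ on $E^s(G)$. If $\gamma>0$ and $w\neq0$, it is strictly decreasing. In that case $G$ has no imaginary eigenvalues, and $J$ is positive on its stable subspace and negative on its unstable subspace. Hence $\dim E^s(G)=N_+$.

Likewise, $-J_2R_2$ has no imaginary eigenvalues, and the *layer space*

$$\mathcal S=E^s(-S_d^{-1}R)=\{0\}\times E^s(-J_2R_2)$$

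has dimension $N_+-n_+$.

The first lemma is Yong's reduction [Y2].

**Lemma 4.** For a good frozen problem, $|Bw|\ge c|w|$ on $E^s(-J_1Z^{11})\times E^s(-J_2R_2)$, uniformly for $\gamma>0$. If $B$ has $N_+$ rows, let $\pi$ be the orthogonal projector onto $(B\mathcal S)^\perp$ and put $\beta u=\pi B(u,0)$. Then $((S_j^{11}),\beta)$ is a good problem with $r=0$.

*Proof.* For small $\mu>0$, the matrix $-J(R+\mu Z)$ is conjugate by $I+O(\mu)$ to

$$\operatorname{diag}\big(-\mu J_1Z^{11}+O(\mu^2),\,-J_2R_2+O(\mu)\big).$$

Its stable subspace therefore tends to the stated product. Now use (H3) with $\kappa=1/\mu$.

For $u\in E^s(-J_1Z^{11})$ we obtain $|\beta u|=\min_{w\in\mathcal S}|B((u,0)+w)|\ge c|u|$. Since $\pi$ has rank $n_+$, so does $\beta$. ∎

Let $\Pi_+$ be the spectral projector of $G$ for the eigenvalues with positive real part. Let $\mathbb E$ be any subsequential limit of $E^s(G-\gamma'JS_0)$ as $\gamma'\downarrow0$. This space is $G$-invariant, has dimension $N_+$, and lies in $\ker\Pi_+$. Moreover, $J\ge0$ on it.

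**Lemma 5.** Let $(\gamma,\tau,\eta)\ne0$. If $\gamma=\kappa=0$, assume the sign condition. If $\gamma=0<\kappa$, assume (H5). Suppose a Hermitian matrix $\Sigma\ge0$ satisfies

$$\Pi_+\Sigma=0,\qquad \operatorname{tr}\big(Jp(G)\Sigma p(G)^*\big)\ge0\quad\text{for every polynomial }p.\tag{5}$$

Then $\operatorname{ran}\Sigma\subset\mathbb E$.

*Proof.* It suffices to show that (5) implies $J\ge0$ on $\operatorname{ran}\Sigma$. Indeed, adding to $\Sigma$ the orthogonal projector onto $\mathbb E$ preserves (5). Then $J\ge0$ on $\operatorname{ran}\Sigma+\mathbb E$, so this space has dimension at most $N_+$ and equals $\mathbb E$.

We know that $J\ge0$ on $E^s(G)$. It therefore suffices to prove, for the spectral projector $\Pi$ of each imaginary eigenvalue $i\xi_0$, that

$$J\Pi=\Pi^*J,\qquad \langle J\Pi w,w\rangle\ge0\quad(w\in\operatorname{ran}\Sigma).\tag{6}$$

Such eigenvalues occur only if $\gamma=0$.

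*Case $\kappa>0$.* An eigenvector satisfies $(iH+i\xi_0J+\kappa R)w=0$. Taking the real part of the product with $w$ gives $v=0$. Hence $Rw=R^*w=0$ and $(H+\xi_0J)w=0$. By (H5), $J$ is definite on the eigenspace.

These identities also give $(G-i\xi_0)^*Jw=0$. So the eigenspace is $J$-orthogonal to $\operatorname{ran}(G-i\xi_0)$, and by definiteness it meets this range only in $0$. Thus the eigenvalue is semisimple and $J\Pi=\Pi^*J$. If $J$ is positive on the eigenspace, (6) follows. If it is negative, (5) with $p(G)=\Pi$ gives $\Pi\Sigma=0$, and (6) follows again.

*Case $\kappa=0$.* Now $G=-iJH$. For real $\xi\neq\xi_0$ near $\xi_0$,

$$J(\xi+JH)^{-1}=J(H+\xi J)^{-1}J=\sum_l\frac{(Je_l)(Je_l)^*}{\mu_l(\xi)} .$$

The polar part at $\xi_0$ is $\sum_{j\ge0}J\mathcal N^j\Pi\,(\xi-\xi_0)^{-j-1}$, where $\mathcal N=(-JH-\xi_0)\Pi$ is nilpotent. Hence every $J\mathcal N^j\Pi$ is Hermitian.

Given $j\ge1$ and $c\in\mathbb R$, choose a real polynomial $q$ with $q(X)^2\equiv1+cX^j$ modulo $X^N$. Taking $p(G)=q(\mathcal N)\Pi$ in (5) gives

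$$\operatorname{tr}(J\Pi\Sigma)+c\operatorname{tr}(J\mathcal N^j\Sigma)\ge0 .$$

Since $c$ is arbitrary, the second trace vanishes and the first is nonnegative. Therefore

$$\operatorname{tr}\big(J(\xi+JH)^{-1}\Sigma\big)=\sum_l\frac{\langle\Sigma Je_l,Je_l\rangle}{\mu_l(\xi)}$$

has at most a simple pole at $\xi_0$, with nonnegative residue.

Each numerator is analytic and nonnegative, so it vanishes identically or to even order. Thus, if the $l$-th term has a pole, its order has the parity of $\nu_l$ and its leading coefficient has the sign of $c_l$. By the sign condition, poles of equal order cannot cancel. Consequently every term has at most a simple pole, with nonnegative residue.

If $w\in\operatorname{ran}\Sigma$, then $ww^*\le C\Sigma$. Each term keeps the property just stated when $\Sigma$ is replaced by $ww^*$. The sum of the residues is then $\langle J\Pi w,w\rangle$, which proves (6). ∎

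**Lemma 6.** Let $G$ be any square matrix, acting on vectors with entries in a Hilbert space. Suppose $Y_k\in H^1(\mathbb R_+)$, $|Y_k(0)|\le1$, and

$$|Y_k'-GY_k|\le o(1)|Y_k|+h_k,\qquad \int_0^\infty e^{-\sigma s}h_k\,ds\to0\quad\text{for all }\sigma>0,$$

where $h_k\ge0$. Then $\Pi_+Y_k(0)\to0$, and $Y_k(s)-e^{sG}Y_k(0)\to0$ locally uniformly. For each $\sigma>0$ and large $k$, also $|Y_k(s)|\le C_\sigma e^{\sigma s}$.

*Proof.* For small $\sigma$ we have $\|e^{sG}(I-\Pi_+)\|\le Ce^{\sigma s/2}$ on $s\ge0$, and $\|e^{sG}\Pi_+\|\le Ce^{2\sigma s}$ on $s\le0$. With $\varrho=Y_k'-GY_k$,

$$Y_k(s)=e^{sG}(I-\Pi_+)Y_k(0)+\int_0^se^{(s-s')G}(I-\Pi_+)\varrho\,ds'-\int_s^\infty e^{(s-s')G}\Pi_+\varrho\,ds'.$$

The number $M_k=\sup_s e^{-\sigma s}|Y_k(s)|$ is finite, and both integrals are bounded by $o(1)(M_k+1)e^{\sigma s}$. Hence $M_k$ is bounded for large $k$, and the integrals are $o(1)e^{\sigma s}$. All three claims follow. ∎

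## 3. The local estimate

In this section $\varepsilon$ is scaled to $1$. For an unknown $W=(u,v)$, we write $|W(x)|$ for the $L^2$ norm in $(t,y)\in\mathbb R^d$, and $\|W\|$ for the $L^2$ norm in all variables. Consider

$$L=J\partial_x+\mathcal T+R,\qquad \mathcal T=S_0(\gamma+\partial_t)+\sum_{j=1}^{d-1}S_j\partial_j .$$

The matrix $J$ is constant. The other coefficients are Lipschitz, with $S_j$ symmetric and $R=\operatorname{diag}(0,R_2)$. Put $\omega(x)=\gamma+e^{-\theta x}$ and

$$\|W\|_X^2=\int_0^\infty\big(\omega|u|^2+(1+\gamma)|v|^2\big)\,dx .$$

The dual norm $\|\cdot\|_{X'}$ has the reciprocal weights.

**Proposition 7.** Let $a^0$ be a good frozen problem and let $\theta>0$. There are $\delta,C>0$ with the following property. If $\gamma>0$ (with $\gamma\ge1$ when $r=0$) and the coefficients satisfy the pointwise bounds

$$|a-a^0|\le\delta,\qquad|\partial'a|\le\delta\gamma,\qquad|\partial_xa|\le\delta\omega,\tag{7}$$

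then every $W\in H^1$ satisfies

$$\|W\|_X+|W(0)|\le C\big(\|LW\|_{X'}+|BW(0)|\big).$$

*Proof.* For small $\delta$, integration by parts gives

$$c\big(\gamma\|W\|^2+\|v\|^2\big)\le\langle JW(0),W(0)\rangle+2\|LW\|_{X'}\|W\|_X.\tag{8}$$

Suppose the proposition is false. Then there is a sequence of coefficients, parameters $\gamma$ and functions $W$, with $\delta\to0$, such that

$$\|W\|_X^2+|W(0)|^2=1,\qquad\|F\|_{X'}+|B^0W(0)|\to0,\qquad F:=LW.\tag{9}$$

We omit the index of the sequence and pass to subsequences freely.

**Step 1. Reduction to one frequency.** We use the Calderón–Coifman–Meyer commutator estimate [T, §3.6]. It states that if $|\partial^\alpha p(\zeta)|\le C_\alpha\langle\zeta\rangle^{1-|\alpha|}$, then $\|[p(D),a]\|_{L^2\to L^2}\le C\|a\|_{W^{1,\infty}}$, where $C$ depends on finitely many $C_\alpha$.

For small $\rho>0$, take a partition $\sum\chi_i^2=1$ of $\mathbb R^d$ with bounded overlap and

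$$\operatorname{supp}\chi_i\subset\{|\zeta-\zeta_i|\le\rho\langle\zeta_i\rangle\},\qquad|\partial^\alpha\chi_i|\le C_{\alpha,\rho}\langle\zeta\rangle^{-|\alpha|}.$$

Put $W_i=\chi_i(D_{t,y}/\gamma)W$. In the variables $\gamma(t,y)$, the function $a-a^0$ has $W^{1,\infty}$ norm $O(\delta)$. Apply the commutator estimate to $\chi=\sum\pm\chi_i$, using $[\chi,a]\partial=[\chi\partial,a]-\chi(\partial a)$, and average over the signs. For almost every $x$ this gives

$$\sum_i|[\mathcal T,\chi_i]W|^2\le C_\rho\delta^2\gamma^2|W|^2,\qquad\sum_i|[R,\chi_i]W|^2\le C_\rho\delta^2|v|^2 .$$

The second commutator has no $u$-component. Hence

$$\sum_i\big(\|LW_i\|_{X'}^2+|B^0W_i(0)|^2\big)\le o(1)+C_\rho\delta^2,\qquad \sum_i\big(\|W_i\|_X^2+|W_i(0)|^2\big)=1.$$

Let $\rho\to0$ slowly enough that $C_\rho\delta^2\to0$. Then a suitable normalized $W_i$ again satisfies (9).

We may thus assume that the Fourier transform of $W$ in $(t,y)$ is supported within distance $o(\lambda)$ of a point $(\tau,\eta)$, where $\lambda=|(\gamma,\tau,\eta)|$. We may also assume

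$$(\gamma,\tau,\eta)/\lambda\to(\hat\gamma,\hat\tau,\hat\eta),\qquad\lambda\to\lambda_\infty\in[0,\infty].$$

Let $Z$ be the matrix of §1.2 for $a^0$ at $(\hat\gamma,\hat\tau,\hat\eta)$. Uniformly in $x$,

$$|\mathcal TW-\lambda ZW|\le o(\lambda)|W|.$$

**Step 2. The normal differential equation.** Define

$$
\begin{array}{lll}
Y(s)=W(s/\lambda),& G=-J(Z+R^0/\lambda_\infty)&\text{if }0<\lambda_\infty\le\infty,\\[1mm]
Y(s)=u(s/\lambda),& G=-J_1Z^{11}&\text{if }\lambda_\infty=0 .
\end{array}
$$

Lemma 6 applies to $Y$ in both cases. In the first, take $h=\lambda^{-1}|F(s/\lambda)|$. Its $L^2$ norm is at most $((1+\gamma)/\lambda)^{1/2}\|F\|_{X'}$, which tends to $0$.

In the second, take $h=C|v(s/\lambda)|+\lambda^{-1}|F^1(s/\lambda)|$. The first summand has $L^2$ norm $O(\lambda^{1/2})$. For the other,

$$\int_0^\infty e^{-\sigma\lambda x}|F^1|\,dx\le\Big(\frac{\gamma}{2\sigma\lambda}+\frac1\theta\Big)^{1/2}\|F\|_{X'}\to0 .$$

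When $\lambda_\infty=0$, it follows that $|u(x)|\le Ce^{\lambda x}$. The equation for $v$ then gives

$$|\partial_xv+J_2R_2^0v|\le o(1)|v|+C\lambda e^{\lambda x}+|F^2| .$$

So Lemma 6 applies to $v(x)$ as well, and the component of $v(0)$ in the unstable subspace of $-J_2R_2^0$ tends to $0$.

**Step 3. Averages of translates.** Let $W_s=W(\cdot+s/\lambda)$, with $s\ge0$ in a bounded set. Then $\|W_s\|_X\le C$. If $\lambda_\infty>0$, this holds because the shift is bounded. If $\lambda_\infty=0$, the terms with constant weight decrease under the shift, and the remaining term is controlled by $|u(x+s/\lambda)|\le Ce^{\lambda x+s}$.

Since $\omega$ is decreasing, translation does not increase the $X'$ norm. For the same reason,

$$|S_j(x+s/\lambda)-S_j(x)|\le\delta s\,\omega(x)/\lambda .$$

The tangential derivatives of $W_s$, and $\gamma W_s$, are $O(\lambda)|W_s|$. The change in $R$ is $O(\delta)$ and lies in its $(2,2)$ block. Therefore

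$$\|LW_s\|_{X'}\le\|F\|_{X'}+C\delta\|W_s\|_X\to0 .$$

For $\varphi\in C_c([0,\infty))$ put $W^\varphi=\int\varphi(s)W_s\,ds$. Then $\|W^\varphi\|_X\le C$ and $\|LW^\varphi\|_{X'}\to0$. By (8),

$$\liminf\,\langle JW^\varphi(0),W^\varphi(0)\rangle\ge0.\tag{10}$$

The matrices $\int\varphi(s)e^{sG}ds$ form a finite-dimensional, hence closed, linear space. It contains every $e^{sG}$ with $s\geq0$, and so every polynomial in $G$. Given a polynomial $p$, we can therefore choose $\varphi$ with $\int\varphi(s)e^{sG}ds=p(G)$. By Lemma 6,

$$\int\varphi(s)Y(s)\,ds=p(G)Y(0)+o(1).$$

If $\lambda_\infty=0$, we also have $|v^\varphi(0)|\le C\lambda^{1/2}\|v\|\to0$.

**Step 4. The trace tends to zero.** Let

$$\Sigma=\lim\int W(0)W(0)^*\,dt\,dy .$$

By (9), $B^0\Sigma=0$.

If $\lambda_\infty>0$, Steps 2 and 3 show that $\Sigma$ satisfies (5). Lemma 5 gives $\operatorname{ran}\Sigma\subset\mathbb E$. By (H3), $B^0$ is injective on $\mathbb E$, so $\Sigma=0$.

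If $\lambda_\infty=0$, the block $\Sigma^{11}$ satisfies (5) for the equilibrium system. So its range lies in a limit $\mathbb E_1$ of stable subspaces of that system. By Step 2, $\operatorname{ran}\Sigma^{22}\subset E^s(-J_2R_2^0)$. Since $\Sigma\ge0$,

$$\operatorname{ran}\Sigma\subset\mathbb E_1\times E^s(-J_2R_2^0).$$

By Lemma 4, $B^0$ is injective on this space, so again $\Sigma=0$.

Thus $|W(0)|\to0$, and (8) gives $\gamma\|W\|^2+\|v\|^2\to0$.

**Step 5. No mass remains in the layer.** To contradict (9), it remains to show that $\|e^{-\theta x/2}u\|\to0$. This is immediate if $\gamma$ stays away from $0$. If $\lambda_\infty<\infty$, it follows from Lemma 6, with $\sigma$ small, and dominated convergence. So assume $\gamma\to0$ and $\lambda\to\infty$. Then $G=-iJH$, with $H$ evaluated at $(\hat\tau,\hat\eta)\ne0$. Put

$$\Gamma=\lim\int e^{-\theta x}WW^*\,dt\,dy\,dx .$$

We have $\|e^{-\theta x/2}(\lambda^{-1}\partial_xW-GW)\|\to0$. Duhamel's formula gives

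$$\|e^{-\theta x/2}(W_s-e^{sG}W)\|\to0$$

locally uniformly in $s$. Also $\int_0^{s/\lambda}|W|^2dx\to0$ by Lemma 6. Hence $e^{sG}\Gamma e^{sG^*}=\Gamma$, that is, $G\Gamma+\Gamma G^*=0$.

It follows that $\operatorname{ran}\Gamma$ is $G$-invariant and that $\Gamma^{-1/2}G\Gamma^{1/2}$ is skew-Hermitian on it. Thus $\Gamma=\sum_l w_lw_l^*$, where the $w_l$ are eigenvectors of $G$ with imaginary eigenvalues. Their $v$-components vanish because $\|v\|\to0$.

Now multiply $LW^\varphi$ by $e^{-\theta x}W^\varphi$ and integrate:

$$\theta\,(e^{-\theta x}JW^\varphi,W^\varphi)=2\operatorname{Re}(LW^\varphi,e^{-\theta x}W^\varphi)+\langle JW^\varphi(0),W^\varphi(0)\rangle+O\big(\gamma\|W\|^2+\|v\|^2\big).$$

Every term on the right tends to $0$. So $\operatorname{tr}(Jp(G)\Gamma p(G)^*)=0$ for every polynomial $p$.

Choose $p$ equal to $1$ at one eigenvalue $i\xi$ and $0$ at the others. Then $\sum\langle Jw_l,w_l\rangle=0$, where the sum runs over the $w_l$ with that eigenvalue. By (H5), $J$ is definite on $\ker(H+\xi J)\cap\{v=0\}$, so there are no such $w_l$. Hence $\Gamma=0$, which contradicts (9).

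Hypothesis (H5) was used only in cases where $\gamma\to0$. The proof therefore also covers $r=0$, $\gamma\ge1$. ∎

## 4. Linear theory

Let $\mathcal K$ be a compact set of good frozen problems. On $\mathbb R\times\mathbb R^d_+$, consider

$$\mathcal L=S_0\partial_t+\sum_{j=1}^dS_j\partial_j+\varepsilon^{-1}R+\Xi$$

with a boundary matrix $B(t,y)$ of constant rank $N_+$. The coefficients are smooth with bounded derivatives, the $S_j$ are symmetric, and $R=\operatorname{diag}(0,R_2)$. Call the problem *$(\delta,M)$-admissible* if $S_0\ge M^{-1}$, $R_2+R_2^T\ge M^{-1}$, and

$$\operatorname{dist}(a|_{x=0},\mathcal K)\le\delta,\qquad |a|+|\partial'a|\le M,\qquad|\partial_xa|+|\Xi|\le M+\frac\delta\varepsilon e^{-\theta x/\varepsilon}.$$

Write $|h|_\gamma=|e^{-\gamma t}h|$ for functions on the boundary.

**Proposition 8.** There is $\delta=\delta(\mathcal K,\theta)>0$, and for each $M$ there are $C$ and $\gamma_0$, such that the following holds for all $(\delta,M)$-admissible problems with $0<\varepsilon\le1$.

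(a) If $\gamma\ge\gamma_0$ and $e^{-\gamma t}W\in H^1$, then

$$\gamma\|W\|_\gamma^2+|W(0)|_\gamma^2\le C\big(\gamma^{-1}\|\mathcal LW\|_\gamma^2+|BW(0)|_\gamma^2\big).\tag{11}$$

(b) If $F,h\in H^\infty(\{t\le T\})$ vanish for $t\le t_0$, then the problem $\mathcal LW=F$, $BW(0)=Bh$ has a unique solution in $H^\infty(\{t\le T\})$ vanishing for $t\le t_0$. For $H^1$ functions vanishing for $t\le t_0$, (11) also holds with all norms restricted to $t\le T$.

When $r=0$, we take $\varepsilon=1$.

*Proof.* (a) On a box of side $\sigma$ adjacent to the boundary, $a$ stays within $C(\delta+\delta/\theta+M\sigma)$ of a point of $\mathcal K$. Cover $\mathcal K$ by finitely many neighborhoods given by Proposition 7. Choose $\delta$, and then $\sigma$, so small that on each box the coefficients lie well inside one of them.

Extend the coefficients from the box by composing with the coordinatewise retraction onto it. This preserves the derivative bounds. Conjugate by $e^{-\gamma t}$, divide all independent variables by $\varepsilon$, and make the change of unknown $\Theta(S_d)$ of §2. For large $\gamma$, (7) holds with $\varepsilon\gamma$ in place of $\gamma$. The zero-order terms coming from $\Xi$ and from derivatives of $\Theta$ are $O((\delta+M/\gamma)\omega)$. They are therefore small as operators from $X$ to $X'$, and can be absorbed. Scaling back gives (11) for functions supported in the box.

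For functions supported in $x\ge\sigma/2$, the quantities $\nabla a$ and $\Xi$ are bounded independently of $\varepsilon$, and (11) is the ordinary energy estimate.

Now sum over a quadratic partition of unity. The commutators contribute $C\gamma^{-1}\sigma^{-2}\|W\|_\gamma^2$, which is absorbed for large $\gamma$.

(b) We check that the adjoint problem is of the same type. After $(t,y)\mapsto(-t,-y)$, it has coefficients $(S_0,\dots,S_{d-1},-S_d,R^T)$ and boundary kernel $(S_d\ker B)^\perp$. Hypotheses (H2), (H4) and (H5) are unchanged.

If $G=-S_d^{-1}(Z+\kappa R)$, the adjoint matrix at $(\gamma,-\tau,-\eta)$ is $-S_d^{-1}G^*S_d$. Its stable subspace is $(S_dE^s(G))^\perp$. Hypothesis (H3) says that $\ker B$ and $E^s(G)$ are complementary, with angle bounded below. This property passes to the two orthogonal complements above. So, after decreasing $\delta$, part (a) applies to the adjoint.

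For fixed $\varepsilon$, assertion (b) is now the classical consequence of having (11), for all large $\gamma$, for a smooth non-characteristic problem and its adjoint [CP, Ch. VII; BS, Ch. 9]. Duality gives a weak solution. Friedrichs' lemma shows that it is strong and satisfies (11). Letting $\gamma\to\infty$ gives causality, and hence the estimate on $t\le T$. Regularization, tangential near the boundary, together with the equation gives smoothness. ∎

Coefficients given only for $-1\le t\le T$ are continued smoothly for a short time and then made constant in $t$. This affects admissibility only through harmless constant factors in $\delta$ and $M$.

**The semilinear case (H4′).** Here the matrices $S_d^{-1}S_j$ are constant, both for our linearized problems and for their adjoints. Hypothesis (H5) still holds. The sign condition for the full system was used only in Step 4 with $\lambda_\infty=\infty$, so only that case needs a new proof.

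First, $\|W\|$ is bounded. Otherwise $\|W\|\to\infty$ and $\gamma\to0$ along a subsequence. Construct $\Gamma$ as in Step 5, for $W/\|W\|$ and without the weight. It has trace $1$, and so yields an eigenvector $(u,0)$ of $G$ with imaginary eigenvalue. This contradicts (H4′). Hence $(1+\gamma)\|W\|^2\le C$.

The matrix $\Theta(a^0)^{-1}\Theta(a)=I+O(\delta)$ conjugates the principal part of $JL$ to that of the frozen operator $JL^0$. So $\widetilde W=\Theta(a^0)^{-1}\Theta(a)W$ satisfies

$$\|L^0\widetilde W\|\le C\|F\|+C\delta(1+\gamma)\|W\|=o\big((1+\gamma)^{1/2}\big).$$

Fix $\gamma'>0$ and put $L'=L^0+\gamma'S_0^0$. We use the splitting of [CY, GMWZ1]. After a Fourier transform in $(t,y)$, write $\widetilde W=W_1+W_2$, where $W_2$ is a decaying solution of $L'W_2=0$ and $W_1(0)$ lies in the negative eigenspace of $J$. This is possible because that eigenspace is complementary to the stable subspace. The energy identity bounds $W_1(0)$, and (H3) bounds $W_2(0)$. Thus

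$$|\widetilde W(0)|^2\le C\big((\gamma+\gamma')^{-1}\|L'\widetilde W\|^2+|B^0\widetilde W(0)|^2\big)\le o(1)+C\gamma' ,$$

with $C$ independent of $\gamma'$. Hence $|W(0)|\to0$, as required.

## 5. The approximate solution

Assume the hypotheses of Theorem 1. Near $K$ put $\Phi=A_d^{-1}Q$. At an equilibrium, $\Phi'=-S_d^{-1}R$. By §2, its zero eigenvalue is semisimple and its other eigenvalues are off the imaginary axis. Decrease $\theta$ so that their real parts exceed $2\theta$ in modulus near $K$.

Let $\mathcal V$ be the class of functions $V(t,y,z)$ with $e^{\theta'z}V\in H^\infty$ for every $\theta'<\theta$. We construct

$$U^a=\sum_{k=0}^{\ell}\varepsilon^k\big(U_k(t,y,x)+V_k(t,y,x/\varepsilon)\big),\qquad \ell=4m+3,$$

with $U_k=(u_k,v_k)\in H^\infty$ and $V_k\in\mathcal V$ for $k\ge1$. Suppose the terms of order below $k$ are known.

**Outer equations.** The $v$-equation at order $\varepsilon^{k-1}$ determines $v_k$, because $Q_2$ is invertible. Since $Q^1=O(|v|^2)$, the $u$-equation at order $\varepsilon^k$ does not involve $U_{k+1}$. It is the linearized equilibrium system for $u_k$, with a known source in $H^\infty$.

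**Layer equations.** Near the boundary, write (1) as

$$\varepsilon\partial_xU=\Phi(U)-\varepsilon A_d^{-1}\Big(\partial_tU+\sum_{j=1}^{d-1}A_j\partial_jU-f\Big).$$

Insert the full series, subtract the same expression for the outer series, set $x=\varepsilon z$, and expand. Denote boundary values by a superscript $b$. At order $\varepsilon^k$ we obtain

$$\partial_zV_k-\Phi'(P)V_k=\big(\Phi'(P)-\Phi'(U_0^b)\big)U_k^b+F_k,\qquad b'(P|_{z=0})\big(U_k^b+V_k(0)\big)=g_k,$$

where $F_k\in\mathcal V$ and $g_k\in H^\infty$ are known.

Let $\Pi_s$ be the stable projector of $\Phi'(U_0^b)$. Its range is $\mathcal S$. The map

$$V\mapsto\big(\partial_zV-\Phi'(U_0^b)V,\ \Pi_sV(0)\big)$$

is an isomorphism from $e^{-\theta'z}H^1$ onto $e^{-\theta'z}L^2\times\mathcal S$. To invert it, integrate the stable component from $0$ and the other components from $\infty$. The inverse is bounded uniformly for $\theta/2\le\theta'\le\theta$.

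Since $\Phi'(P)-\Phi'(U_0^b)=O(\delta)$, a Neumann series solves the layer equation for any prescribed $\alpha=\Pi_sV_k(0)$. The solution operator is smooth in $(t,y)$, with bounded derivatives.

**Boundary condition.** It now takes the form

$$\Psi_1u_k^b+\Psi_2\alpha=\tilde g_k,\qquad\Psi_1=B|_{v=0}+O(\delta),\qquad\Psi_2=B|_{\mathcal S}+O(\delta),$$

where $B=b'(U_0^b)$ and $\tilde g_k$ is known. By Lemma 4, $\Psi_2$ is injective. Let $\tilde\pi$ be the orthogonal projector onto $(\operatorname{ran}\Psi_2)^\perp$. At each point, $\tilde\pi\Psi_1$ is within $O(\delta)$ of the reduced matrix $\beta$ of a state in $K$. So it has rank $n_+$ and maps onto $\operatorname{ran}\tilde\pi$.

Proposition 8 with $r=0$ therefore applies to the outer equation for $u_k$, with boundary condition $\tilde\pi\Psi_1u_k^b=\tilde\pi\tilde g_k$. We multiply its data by a cutoff that vanishes near $t=-1$ and equals $1$ for $t\ge-\frac12$, and solve. A smooth left inverse of $\Psi_2$ then gives $\alpha$, and hence $V_k$.

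The equations at this order hold for $t\ge-\frac12$, and the required smallness of $\delta$ does not depend on $k$. By Taylor's formula, the interior residual $\mathcal E$ of $U^a$ in (1) and the boundary residual $\mathcal E_b=b(U^a)-g$ satisfy

$$\|\mathcal E\|_{H^m}+\|\mathcal E_b\|_{H^m}\le C\varepsilon^{\ell-m}\qquad\text{on }-\tfrac12\le t\le T .$$

If $U_0=\bar U$, $V_0=0$ and $f=0$ for $t\le0$, then all correctors and residuals vanish for $t\le0$.

## 6. Proof of Theorem 1

Put $[W]_m=\|W\|_{H^m(\Omega)}+\|W|_{x=0}\|_{H^m}$. This controls the Lipschitz norm of $W$. Define

$$\mathcal M_YW=\partial_tW+\sum_jA_j(U^a+Y)\partial_jW+\sum_j\big(A_j'(U^a)W\big)\partial_jU^a-\varepsilon^{-1}Q'(U^a)W .$$

Let $\vartheta(t)$ be smooth, zero for $t\le-\frac12$ and one for $t\ge0$. Then $U^a+W$ solves (1) for $t\ge0$ provided that

$$\mathcal M_WW=-\vartheta\mathcal E+\varepsilon^{-1}\mathcal Q(W),\qquad b'(U^a)W=-\vartheta\mathcal E_b+\mathcal Q_b(W).$$

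Here $\mathcal Q$ and $\mathcal Q_b$ are Taylor remainders. They are smooth functions of $(U^a,\varepsilon\nabla U^a,W)$ that vanish to second order at $W=0$. For small $[W]_m$, their $H^m$ norms are at most $C\varepsilon^{-m}[W]_m^2$.

**Admissibility.** Let $Y\in H^\infty$ with $[Y]_m\le\varepsilon^{2m+2}$. The operator $S_0(U^a+Y)\mathcal M_Y$ has the form of §4, with $R=-(S_0Q')(U_0)$ and $B=b'(U^a)$. The profile equation gives $|\partial_zV_0|\le C\delta e^{-\theta z}$. Hence

$$|\partial'(U^a+Y)|\le M,\qquad \varepsilon^{-1}|U^a+Y-U_0|+|\partial_x(U^a+Y)|\le M+\frac{C\delta}\varepsilon e^{-\theta x/\varepsilon}.$$

So the problem is $(C'\delta,M')$-admissible for small $\varepsilon$, with $M'$ independent of $\varepsilon$ and $Y$.

The constant $C'$ does not depend on the limit solution. Indeed, in a thin strip $x\le\sigma$ all states lie in a fixed neighborhood of $K$. Outside the strip, $\varepsilon^{-1}e^{-\theta x/\varepsilon}$ is bounded and can be included in $M'$. We fix $\delta$ so that Proposition 8 applies.

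**Higher derivatives.** We claim that the solution of $\mathcal M_YW=F$, $BW=h$, with data and solution vanishing for $t\le-\frac12$, satisfies

$$[W]_m\le C\varepsilon^{-m}\big(\|F\|_{H^m}+\|h\|_{H^m}\big).\tag{12}$$

Put $\|W\|_{m,\gamma}=\sum_{|\alpha|\le m}\|(\varepsilon\partial)^\alpha W\|_\gamma$. Let $\psi(x)$ vanish for $x\le\sigma/2$ and equal $1$ for $x\ge\sigma$. Apply (11) to $(\varepsilon\partial')^\alpha W$ and to $\psi(\varepsilon\partial)^\alpha W$, for $|\alpha|\le m$.

The operator $\varepsilon\mathcal M_0$ is of first order in $\varepsilon\partial$. The tangential derivatives of its coefficients are bounded uniformly in $\varepsilon$, and on $\operatorname{supp}\psi$ so are all their derivatives. Thus the commutators with $\mathcal M_0$ are bounded by $C\|W\|_{m,\gamma}$. The commutators with $B$ carry a factor $\varepsilon$.

In $x\le\sigma$ the matrix $A_d$ is invertible, so the equation bounds the remaining normal derivatives inductively, with constants independent of $\gamma$. By the Sobolev product and commutator estimates, all terms involving $Y$ are at most

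$$C_\gamma\varepsilon^{-m}[Y]_m\|W\|_{H^m}\le C_\gamma\varepsilon^2\|W\|_{m,\gamma}.$$

Fix $\gamma$ large and then take $\varepsilon$ small. All error terms are absorbed, and (12) follows.

**Iteration.** Start from $W^0=0$ and solve

$$\mathcal M_{W^k}W^{k+1}=-\vartheta\mathcal E+\varepsilon^{-1}\mathcal Q(W^k),\qquad BW^{k+1}=-\vartheta\mathcal E_b+\mathcal Q_b(W^k).$$

If $[W^k]_m\le\varepsilon^{2m+2}$, then (12) gives

$$[W^{k+1}]_m\le C\varepsilon^{-m}\big(\varepsilon^{3m+3}+\varepsilon^{-m-1}\varepsilon^{4m+4}\big)\le\varepsilon^{2m+2}$$

for small $\varepsilon$. The difference $W^{k+1}-W^k$ solves an admissible problem whose interior and boundary data are bounded pointwise by $C\varepsilon|W^k-W^{k-1}|$. By (11), the iterates and their traces converge in $L^2$. By interpolation they converge in $C^1$, and the limit satisfies $[W]_m\le\varepsilon^{2m+2}$.

Hence $U^\varepsilon=U^a+W$ solves (1) on $[0,T]$ and satisfies (3). If the residuals vanish for $t\le0$, so does $W$.

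**Uniqueness.** Fix $\varepsilon$. Let $U^\varepsilon+D$ be another solution with the same initial value, and extend $D$ by zero to $t<0$. Pointwise,

$$|\mathcal M_WD|\le C_\varepsilon|D|,\qquad |BD|\le C(|W|+|D|)|D| .$$

Estimate (11) holds for $\mathcal M_W$ by passage to the limit. If $D=0$ up to time $t_1$, then $D$ is uniformly small up to a slightly later time. There, (11) with $\gamma$ large gives $D=0$. Hence $D=0$ on $[0,T]$. ∎

## 7. Proof of Theorem 2

By Theorem 1 with $K=\{\bar U\}$, it suffices to construct a limit solution for a short time.

**The reduced boundary condition.** Take $\theta$ as in §5, and take $\mathcal S,\Pi_s,\pi,\beta$ at $\bar U$. Apply the implicit function theorem in $e^{-2\theta z}C_b^1$, inverting the linearization as in §5. For $u$ near $\bar u$ and small $\alpha\in\mathcal S$, we obtain a smooth family $V(z;u,\alpha)$ with

$$\partial_zV=\Phi((u,0)+V),\qquad\Pi_sV(0)=\alpha,\qquad V(z;u,0)=0 .$$

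Since $B$ is injective on $\mathcal S$, the $(I-\pi)$-component of the equation $b((u,0)+V(0;u,\alpha))=g$ determines $\alpha=\alpha(u,g)$ locally. What remains is the reduced boundary condition

$$b_{\rm red}(u,g):=\pi\Big(b\big((u,0)+V(0;u,\alpha(u,g))\big)-g\Big)=0.\tag{13}$$

Its $u$-derivative at $(\bar u,b(\bar U))$ is $\beta$, because $\pi B\mathcal S=0$.

**Solving the reduced problem.** Put $\mathcal R(w,g)=\beta w-b_{\rm red}(\bar u+w,g)$. This function takes values in $\operatorname{ran}\beta$, and both $\mathcal R$ and $\partial_w\mathcal R$ vanish at $(0,b(\bar U))$. Starting from $w^0=0$, solve

$$\partial_tw^{k+1}+\sum_jA_j^{11}(\bar u+w^k,0)\partial_jw^{k+1}=f^1,\qquad\beta w^{k+1}=\mathcal R(w^k,g),$$

with $w^{k+1}=0$ for $t\le0$. Lemma 4 and Proposition 8 apply as long as $[w^k]_m$ is small. As in §6, now with $\varepsilon=1$,

$$[w^{k+1}]_m\le C\big(\|f\|_{H^m(t\le T)}+\|g-b(\bar U)\|_{H^m(t\le T)}+[w^k]_m^2\big),$$

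uniformly for $0<T\le1$. The norms of the data tend to $0$ with $T$. For small $T$, the iterates therefore stay in a small ball, and they contract in the norm of (11).

They are also bounded in every $H^s$ on the same time interval. To see this, put

$$N_s(w)=\sum_{|\alpha|\le s}\gamma^{s-|\alpha|}\|\partial^\alpha w\|_\gamma+\sum_{|\alpha|\le s}\gamma^{s-|\alpha|}|\partial'^\alpha w(0)|_\gamma .$$

Apply (11) to the tangential derivatives and recover the normal ones from the equation. Moser's inequalities and the uniform Lipschitz bound give, for large $\gamma$,

$$N_s(w^{k+1})\le\big(C\sup|\partial_w\mathcal R|+C_s\gamma^{-1/2}\big)N_s(w^k)+C_{s,\gamma}.$$

The first constant comes from (11) and is independent of $s$, and $\sup|\partial_w\mathcal R|$ is small along the iterates. So the factor is at most $\frac12$ once $\gamma$ is large, depending on $s$.

The limit $w$ thus lies in $H^\infty$. Put $u_0=\bar u+w$ and $V_0=V(z;u_0^b,\alpha(u_0^b,g))$. This is a limit solution that is constant for $t\le0$. After decreasing $T$, it satisfies the smallness conditions of Theorem 1. ∎

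**Remark (constructing boundary conditions).** These theorems also give a nonlinear, multidimensional version of the construction in [CY], for strictly dissipative conditions. Assume the hypotheses not involving $b$. Suppose $n_+$ conditions $b_0(u)=g_0$ are prescribed for the equilibrium system, with $g_0=b_0(\bar u)$ for $t\le0$ and $S_d^{11}$ negative definite on $\ker b_0'(\bar u)$. Take $\Lambda$ and $\Delta$ at $\bar U$, and let the rows of $P_+$ be a basis of the positive eigenspace of $\Delta$. Set

$$b(u,v)=\big(b_0(u+\Lambda v),\,P_+v\big),\qquad g=(g_0,0).$$

By (4), $S_d$ is negative definite on $\ker b'(\bar U)$. It is nonnegative on all the stable subspaces, so (H3) holds. The solution of the prescribed problem is a limit solution with $V_0=0$. For a short time, $U^\varepsilon$ therefore converges to it at rate $\varepsilon$, uniformly up to the boundary.

## 8. Proof of Proposition 3

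For $u\in\mathbb R^2$ and $v\in\mathbb R$, consider

$$
u_t+\begin{pmatrix}0&1\\1&0\end{pmatrix}u_y+\begin{pmatrix}1&0\\0&-1\end{pmatrix}u_x+u\,v_x=0,\qquad
v_t+\tfrac12v_x+u\cdot u_x=-\frac v\varepsilon,
$$

with boundary conditions $u_1=0$ and $v=\delta$.

The system is symmetric, and (H1) holds with $S_0=I$. At $U=0$ its characteristic speeds are $\pm(\eta^2+\xi^2)^{1/2}$ and $\xi/2$. The first two are those of the equilibrium system. Both systems are thus strictly hyperbolic there, and (H2) and (H4) hold. The flux $S_d$ is negative on the boundary kernel, so (H3) holds.

The pair $u=0$, $v=\delta e^{-2x/\varepsilon}$ is a steady solution. The linearization about it decouples, and its $u$-part is

$$\mathcal Lu=u_t+\begin{pmatrix}0&1\\1&0\end{pmatrix}u_y+\begin{pmatrix}1&0\\0&-1\end{pmatrix}u_x-q(x)u,\qquad q(x)=\frac{2\delta}\varepsilon e^{-2x/\varepsilon}.$$

For $\phi\in C_c^\infty(\{x>0\})$, take

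$$u=e^{\gamma t+ik(y-t)}\Big[\phi\binom11+\frac{\phi_x}{2ik}\binom1{-1}\Big].$$

Then

$$\mathcal Lu=e^{\gamma t+ik(y-t)}\Big[(\gamma-q+\partial_t+\partial_y)\phi\binom11+O(k^{-1})\Big].$$

Letting $k\to\infty$, an estimate $\|u\|_\gamma\le C\|\mathcal Lu\|_\gamma$ would imply

$$\|\phi\|\le C\|(\gamma-q+\partial_t+\partial_y)\phi\|.$$

If $0<\gamma<2\delta/\varepsilon$, then $q(x_0)=\gamma$ for some $x_0>0$. Fix a nonzero $\phi_0\in C_c^\infty(\mathbb R^3)$. The functions $\phi_0(t/j,\,y/j,\,j(x-x_0))$ violate the last inequality as $j\to\infty$. ∎
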